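# Time Crystals in Coupled Exciton-Polariton Condensates at Zero and Strong Kerr Nonlinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we give a rigorous analysis of the mean-field time crystal in two identical, incoherently pumped exciton-polariton condensates. Ye, Xiong, Kavokin and Ghosh conjectured that it occurs exactly where all fixed points are unstable, and concluded that the ratio $\alpha$ of Kerr nonlinearity to nonlinear loss must exceed $\sqrt{5/4}$. We prove their conjecture for fixed linear rates and sufficiently large $\alpha$, off the phase boundary. The time crystal then exists precisely when the net gain $p$ is below three times the dissipative coupling $J_I$, and its waveform is an explicit elliptic function. For $6J_I/5\le p<3J_I$ it is the only periodic orbit and attracts almost every initial state. For general parameters the conjecture is false, and there is no Kerr threshold: stable time crystals exist even at $\alpha=0$. We also obtain the region where all fixed points are unstable in closed form. Its sharp threshold is an algebraic number $\alpha_c\approx1.1375$, strictly larger than $\sqrt{5/4}$.

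## 1 Introduction

A continuous time crystal oscillates persistently although its equations of motion do not depend on time [1]. Such order is excluded in equilibrium [2], but gain and loss can sustain it [3]. In exciton-polariton condensates, self-sustained oscillations have been linked to reservoir dynamics [4] and to dissipative coupling [5,6]. Limit cycles caused by dissipative interactions alone were recently observed in an unequally pumped photonic dimer [7].

Ye, Xiong, Kavokin and Ghosh [8] proposed a minimal setting with two identical condensates and static gain and loss. They conjectured that the time-crystalline phase coincides with the region where every fixed point is unstable, and deduced the condition $\alpha>\sqrt{5/4}$. Their evidence for the periodic orbit, and for its insensitivity to initial conditions, is numerical. Their mean-field model is a pair of Stuart–Landau (SL) oscillators, whose bifurcations have a long history [9–12]. In particular, Dangelmayr and Knobloch [10] studied local bifurcations in a more general normal form. Röhm, Lüdge and Schneider [12] found the asymmetric fixed points analytically and located their oscillatory instability numerically. Local analysis does not determine what attracts a typical trajectory far from a bifurcation. This leaves open whether the loss of all steady states produces a time crystal, and whether it is needed for one.

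In this paper, we address both questions. We first determine exactly where all fixed points are unstable. We then construct time crystals outside this region, including at zero Kerr nonlinearity. Our main result is a global description at strong Kerr nonlinearity, where the conjecture turns out to be true. It rests on a Lyapunov function for the averaged motion and on estimates that control the full flow wherever averaging fails. The pendulum picture of coupled condensates is standard [13], and a similar elliptic averaging is known for the Lorenz equations [14]. The longer steps of the proofs are given in the Supplemental Material below.

## 2 Physical Model and Fixed Points

The mean fields of Ref. [8] obey

$$\dot\psi_i=\big[p-i\omega-(\eta_I+i\eta_R)|\psi_i|^2\big]\psi_i+(J_I-iJ_R)\psi_j,\qquad j\ne i, \tag{1}$$

with particle numbers $N_i=|\psi_i|^2$. As in that work, we put $\alpha=\eta_R/\eta_I$, $\beta=p/J_R>0$ and $\gamma=J_I/J_R>0$. We measure time in units of $1/(2J_R)$ and define

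$$(S,\;Z,\;X+iY)=\frac{\eta_I}{2J_R}\,(N_1+N_2,\;N_1-N_2,\;2\psi_1^*\psi_2).$$

Then $S^2=X^2+Y^2+Z^2$, and

$$\begin{aligned}
\dot X&=(\beta-S)X-\alpha YZ+\gamma S, &\dot Y&=(\beta-S)Y+\alpha XZ-Z,\\
\dot Z&=(\beta-2S)Z+Y, &\dot S&=(\beta-S)S-Z^2+\gamma X.
\end{aligned}\tag{2}$$

We take $J_R>0$ unless stated otherwise. For $J_R<0$, complex conjugation gives the same equations with $J_R\to|J_R|$ and $\alpha\to-\alpha$. All trajectories are bounded, since

$$(\beta-\gamma-2S)S\le\dot S\le(\Sigma-S)S,\qquad \Sigma\equiv\beta+\gamma. \tag{3}$$

By a *time crystal* we mean a nonconstant periodic orbit of Eqs. (2) whose two nontrivial Floquet multipliers lie inside the unit circle. Such an orbit survives small changes of the parameters. The particle numbers oscillate on it, because constant $S$ and $Z$ would force constant $X$ and $Y$.

We abbreviate

$$a=\alpha-\gamma,\qquad b=1+\alpha\gamma,\qquad n=1+\alpha^2.$$

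The fixed points with $Z=0$ are the empty state, which is always unstable, and the in-phase and anti-phase states $F_\pm$ with $\pm X=S=\beta\pm\gamma$. The state $F_-$ exists for $\beta>\gamma$. The Jacobian at $F_\pm$ has the eigenvalue $-(\beta\pm\gamma)$ and a $(Y,Z)$ block with

$$\mathrm{tr}=-(\beta\pm3\gamma),\qquad \det=1+\gamma^2\mp a(\beta\pm\gamma). \tag{4}$$

At a fixed point with $Z\neq0$, put $q=Y/Z=2S-\beta$. The conditions $\dot Y=0$ and $S\dot X=X\dot S$ become linear:

$$\alpha X+qS=1+q^2,\qquad \alpha qS-X=\gamma(1+q^2).$$

For $\alpha\ge0$ the asymmetric fixed points are therefore

$$X=\frac{a(1+q^2)}{n},\quad S=\frac{b(1+q^2)}{nq},\quad W\equiv Z^2=\frac{1+q^2}{n^2}\Big(\frac{b^2}{q^2}-a^2\Big), \tag{5}$$

where $q\in(0,b/|a|)$ is a root of

$$\Pi(q)\equiv(2b-n)q^2-n\beta q+2b. \tag{6}$$

In the coordinates $(Y/Z,X,S)$, their Jacobian is

$$\begin{pmatrix}
S-2q&\alpha&q\\[2pt]
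-\alpha W\frac{1-q^2}{1+q^2}&S-q+\frac{2\alpha aq}{n}&\gamma-X-\frac{2\alpha b}{n}\\[2pt]
\frac{2qW}{1+q^2}&\gamma+\frac{2a}{n}&-q-\frac{2b}{nq}
\end{pmatrix},$$

with characteristic polynomial

$$\lambda^3+2q\lambda^2+\big[q^2-\gamma^2+(\alpha^2-3)W\big]\lambda+W\big[(n-2b)q+2b/q\big]. \tag{7}$$

The constant term equals $-W\Pi'(q)$.

## 3 Parameter Space of Time Crystal

Let $\mathcal U$ be the set of parameters for which every fixed point has an eigenvalue with positive real part. By the center-stable manifold theorem, the initial states that converge to such a fixed point have measure zero. The conjecture of Ref. [8] identifies $\mathcal U$ with the time-crystalline phase.

By Eq. (4), $F_+$ is unstable exactly when $a\Sigma>1+\gamma^2$. In that case $a>0$, and $F_-$ is unstable or absent exactly when $\beta<3\gamma$. These are the two conditions of Ref. [8].

When $F_+$ is unstable, we also have $\Pi(0)>0$ and $\Pi(b/a)=nb(1+\gamma^2-a\Sigma)/a^2<0$. There is thus exactly one mirror pair of asymmetric fixed points, with

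$$q=\frac{4b}{n\beta+\sqrt{n^2\beta^2-8b(2b-n)}},\qquad \Pi'(q)<0. \tag{8}$$

The Routh–Hurwitz criterion for (7) shows that this pair is unstable exactly when

$$H\equiv2(q^2-\gamma^2)-W\big(5-\alpha^2-2\alpha\gamma+2b/q^2\big)<0. \tag{9}$$

Section A of the Supplemental Material locates the first appearance of $H<0$ and completes the following statement.

**Result 1.** *The region $\mathcal U$ is given by $\beta<3\gamma$, $a\Sigma>1+\gamma^2$ and $H<0$. It contains a point with a given $\alpha$ if and only if*

$$\alpha>\alpha_c=\frac{5x_c+1}{4\sqrt{x_c}}\approx1.1375,$$

*where $x_c$ is the unique solution with $x>1/5$ of*

$$1024(3-5x)=\frac{9x+1}{15x+7}\,(75x-13)\Big(1125x^2+455x+351-\frac3x\Big). \tag{10}$$

The threshold $\alpha_c$ marks the loss of all steady states. A time crystal does not require that loss.

**Result 2.** *Suppose that*

$$0\le\alpha<\frac1{\sqrt{15}}\qquad\text{or}\qquad\alpha>\alpha_H=\sqrt{\frac{2\sqrt{13}-5}{3}}\approx0.8585.$$

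*Then, for a nonempty open set of $\beta,\gamma>0$, a time crystal coexists with a stable in-phase state. For $J_R<0$, the same holds at every value of $\eta_R/\eta_I\ge0$.*

To prove this, we use the standard analysis of a reflection-symmetric Takens–Bogdanov point [15, Sec. 7.3]. Let $\nu=\beta-3\gamma$ and $\Delta=1+\gamma^2+a(\beta-\gamma)$. Both vanish at $\gamma=\gamma_0\equiv\alpha+\sqrt{1+\alpha^2}$, $\beta=3\gamma_0$. They are local coordinates in the $(\beta,\gamma)$ plane, because $d\Delta/d\gamma=2a\ne0$ along $\nu=0$. Near this point $a<0$, so $F_+$ is stable.

Section B shows that the flow on the attracting center manifold of $F_-$ is, up to fifth-order terms,

$$\ddot Z+\nu\dot Z+\Delta Z+k_0Z^3+k_1Z^2\dot Z+k_2Z\dot Z^2+k_3\dot Z^3=0. \tag{11}$$

At $\nu=\Delta=0$ the relevant coefficients are

$$k_0=\frac{(1+\gamma_0^2)(5-3\gamma_0^2)}{16\gamma_0^2},\qquad k_1=\frac{3(3\gamma_0^4-14\gamma_0^2-1)}{16\gamma_0^3}. \tag{12}$$

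If $\alpha>\alpha_H$, then $\gamma_0^2>(7+2\sqrt{13})/3$ and $k_1>0$. For small $\Delta>0$, the first Lyapunov coefficient at $\nu=0$ has the sign of $-(k_1+3\Delta k_3)$, which is negative. The Hopf bifurcation is supercritical and creates a time crystal.

If $\alpha<1/\sqrt{15}$, including all negative $\alpha$, then $\gamma_0^2<5/3$ and $k_0>0>k_1$. Set $\Delta=-\delta^2$, $\nu=\delta^2\bar\nu$ and $Z=\delta y$, and use the time $\delta t$. This gives

$$y''-y+k_0y^3=\delta\,(|k_1|y^2-\bar\nu)\,y'+O(\delta^2).$$

Consider an unperturbed orbit of energy $h$ in one well. Let $\mathcal A(h)$ be the area it encloses and $G(h)$ the mean of $y^2$ over that area. By Green's theorem, the energy change in one turn is

$$\delta\,\mathcal A(h)\big[|k_1|G(h)-\bar\nu\big]+O(\delta^2).$$

The function $G$ tends to $1/k_0$ at the bottom of the well and to $4/(5k_0)$ at the separatrix. Hence $G'(h_0)<0$ for some $h_0$. The choice $\bar\nu=|k_1|G(h_0)$ gives a simple zero of negative slope. The implicit function theorem then yields a hyperbolic attracting cycle for small $\delta$, which proves Result 2.

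## 4 Time Crystal at Strong Kerr Nonlinearity

We now fix $\beta$ and $\gamma$ and let $\epsilon=\alpha^{-1/2}$ be small. Write $z=Z/\epsilon$ and $X+iY=-\sqrt{S^2-Z^2}\,e^{i\theta}$. Let $K$ and $E$ be the complete elliptic integrals of modulus $k$.

**Result 3.** *Fix $\beta,\gamma>0$ with $\beta\ne3\gamma$. The following hold for all sufficiently large $\alpha$.*

*(a) If $\beta<3\gamma$, all fixed points are unstable and there is a time crystal $\Gamma$. Let $k\in(0,1)$ be the unique solution of*

$$\frac p{J_I}=\frac{3E}{K}+\frac{(1-k^2)(K-E)}{E-(1-k^2)K}-1. \tag{13}$$

*In physical units, over one period,*

$$N_1+N_2=\bar N\,[1+O(\epsilon)],\qquad N_1-N_2=\frac{2k\Omega}{\eta_R}\big[\mathrm{cn}(\Omega t,k)+O(\epsilon)\big], \tag{14}$$

*where $\bar N=2(p+J_I-2J_IE/K)/\eta_I$ and $\Omega^2=2J_R\eta_R\bar N$. The period is $(4K/\Omega)[1+O(\epsilon)]$.*

*(b) If $\beta<3\gamma$, take any compact set of initial data $(\theta,z,S)$ with $S>0$. The volume of the part not attracted to $\Gamma$ tends to zero as $\alpha\to\infty$.*

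*(c) If $6\gamma/5\le\beta<3\gamma$, every trajectory converges to $\Gamma$ or to a fixed point. Thus $\Gamma$ is the only periodic orbit, and it attracts almost every initial state.*

*(d) If $\beta>3\gamma$, every trajectory converges to a fixed point, and almost every one converges to $F_-$.*

Parts (a) and (d) prove the conjecture of Ref. [8] in this regime. By Result 2, the required size of $\alpha$ cannot be uniform in $\beta$ and $\gamma$.

The instability statements follow from Section 3. For large $\alpha$ we have $a\Sigma>1+\gamma^2$, $q\sim2\gamma/(\alpha\beta)$ and $W\to\beta^2/4$. The term $2b/q^2$ is then of order $\alpha^3$, so $H<0$.

### Averaged equations

Define

$$P=S+X,\quad Q=S-X,\quad T=\frac{\alpha Z^2}2,\quad \mathcal E=P+T,\quad c=\frac Q{2S},\quad\mu=\frac{Q-T}{2S}=1-\frac{\mathcal E}{2S}.$$

Equations (2) give the exact identities

$$\begin{aligned}
\dot{\mathcal E}&=(\Sigma-S)P+2(\beta-2S)T-Z^2,\\
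\dot Q-\dot T&=(\beta-\gamma-S)Q-2(\beta-2S)T-Z^2,\\
\tfrac{d}{dt}(YZ)&=PQ+(P-Q)T-2Z^2+(2\beta-3S)YZ.
\end{aligned}\tag{15}$$

On compact sets of $(\mu,S)$ with $S>0$, it follows that

$$\dot\mu=(c-\mu)(3S-\Sigma)-2\gamma\mu(1-c)+O(\epsilon^2),\qquad \dot S=S(\Sigma-S-2\gamma c)+O(\epsilon^2). \tag{16}$$

The fast motion is a pendulum, $\epsilon\dot\theta=z+O(\epsilon)$ and $\epsilon\dot z=-S\sin\theta+O(\epsilon)$. To leading order, $c=\cos^2(\theta/2)$ and $z^2=4S(c-\mu)$. The pendulum librates for $0<\mu<1$, rotates for $\mu<0$, and has its separatrix at $\mu=0$.

Let $C(\mu)$ be the time average of $c$ along the pendulum motion. For librations, $C=E/K$ with $k^2=1-\mu$. The function $C$ is continuous, with $C(0)=0$ and $C\sim1/\ln(4/\sqrt{|\mu|})$ as $\mu\to0$. Put $u=\mu(1-C)/(C-\mu)$, extended continuously by $u(0)=0$ and $u(1)=1$. Section D shows that every limit of $(\mu,S)(t)$ as $\epsilon\to0$ solves

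$$\dot\mu=(C-\mu)(3S-\Sigma-2\gamma u),\qquad\dot S=S(\Sigma-S-2\gamma C). \tag{17}$$

Solutions of Eqs. (17) are not unique at $\mu=0$: they may wait on the separatrix before leaving it. We allow all such solutions.

Section C proves two properties of $C$ and $u$:

$$C'>0,\quad u'>0,\quad (u/C)'\ge0\quad\text{for }0<\mu<1;\qquad 3C+u<1\quad\text{for }\mu\le0. \tag{18}$$

Off the lines $\mu=0$ and $\mu=1$, an equilibrium of Eqs. (17) must satisfy $\gamma(3C+u)=\Sigma$. By (18), there is none with $\mu<0$. On $(0,1)$ the function $3C+u$ increases from 0 to 4. There is therefore exactly one such equilibrium $x_*=(\mu_*,S_*)$ if $\beta<3\gamma$, and none otherwise. Its equation is (13).

### Lyapunov function

Introduce

$$\zeta=\exp\int_0^\mu\frac{d\mu'}{3[C(\mu')-\mu']},\qquad\chi=S\zeta.$$

The integral converges at $\mu=0$, and $\zeta=(E-\mu K)^{-2/3}$ for $0<\mu<1$. For $\mu\ne0$, Eqs. (17) become

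$$\dot\zeta=\chi-\varphi(\zeta),\qquad\dot\chi=-f(\zeta)\chi, \tag{19}$$

where

$$\varphi=\tfrac13\zeta(\Sigma+2\gamma u),\qquad f=\tfrac23\big[\gamma(3C+u)-\Sigma\big].$$

Let $\beta<3\gamma$, so that $\chi_*=\varphi(\zeta_*)$. By (18), and because $u<0$ for $\mu<0$, both $f$ and $\varphi-\chi_*$ have the sign of $\zeta-\zeta_*$. Hence

$$V=\int_{\zeta_*}^{\zeta}f\,d\zeta+\chi-\chi_*\ln\chi\quad\text{satisfies}\quad\dot V=-f\,(\varphi-\chi_*)\le0, \tag{20}$$

with equality only at $\zeta=\zeta_*$.

Any solution that obeys (19) at all late times converges to $x_*$. Indeed, the upper bounds on $V$ and $S$ confine it to a compact set. The derivatives $\dot V$ and $\dot\zeta$ are then uniformly continuous. Convergence of $V$ gives $\zeta\to\zeta_*$, and convergence of $\zeta$ gives $\chi\to\chi_*$.

At $x_*$, the Jacobian of (19) has trace $-\varphi'<0$ and determinant $\chi_*f'>0$. Near $x_*$, the exact return map to the section $\theta=0$, $z>0$ has the form

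$$x\mapsto x+\epsilon\,\Theta(x)\bar F(x)+O(\epsilon^2)$$

in the $C^1$ norm. Here $\bar F$ is the vector field (17) and $\Theta=4K/\sqrt S$. In a suitable norm, this map contracts a fixed ball by a factor $1-\text{const}\cdot\epsilon$, and it moves $x_*$ by $O(\epsilon^2)$. It therefore has an attracting fixed point within $O(\epsilon)$ of $x_*$.

This fixed point is $\Gamma$, and its basin contains a neighborhood of $x_*$ that does not depend on $\alpha$. The pendulum solution $z=2k\sqrt{S_*}\,\mathrm{cn}(\sqrt{S_*}\,t/\epsilon,k)$ gives Eq. (14), which proves part (a). Section D derives part (b) by showing that typical trajectories do not wait on the separatrix.

### No return to the separatrix

Parts (c) and (d) concern all trajectories, including those that wait. Let $\beta\ge6\gamma/5$. For $\beta>3\gamma$, define $x_*=(1,\beta-\gamma)$, which represents $F_-$. We claim:

$(\ast)$ *Every solution of Eqs. (17) with $\mu<1$ and $0<S\le\Sigma$ tends to $x_*$ or to $x_+=(0,\Sigma)$. If it ever passes from $\mu=0$ into $\mu>0$, it tends to $x_*$.*

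Since $\dot\zeta\to S-\Sigma/3$ as $\mu\to0$, an excursion into $\mu>0$ starts at some $S_0\in[\Sigma/3,\Sigma]$. It could end only at some $S_1\le\Sigma/3$.

For $\beta>3\gamma$, we have $f\le-\frac23(\beta-3\gamma)$, so $\chi$ grows exponentially. This rules out a return. It also shows that any solution staying in $\mu>0$ has $\mu\to1$ and $S\to\beta-\gamma$.

For $\beta<3\gamma$, a return would require $v(S_1)<v(S_0)$, where $v(S)=S-\chi_*\ln S$. The function $v$ is convex and decreases on $(0,\Sigma/3]$. A return is thus impossible if $v(\Sigma)\le v(\Sigma/3)$, that is, if

$$\frac{\chi_*}{\Sigma}=\zeta\,\frac{C+u}{3C+u}\bigg|_{\mu_*}\ge\frac{2}{3\ln3}=0.6068\ldots \tag{21}$$

By (18), the left side increases with $\mu_*$. At $\mu=0.3$, the tabulated values $K=2.075363$ and $E=1.241671$ [16] give $3C+u<2.2$ and a left side larger than $0.62$. For $\beta\ge6\gamma/5$, the equilibrium has $3C+u\ge2.2$. Hence $\mu_*>0.3$, and (21) holds. The solution stays in $\mu>0$ and converges to $x_*$.

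It remains to consider solutions that eventually stay in $\mu\le0$. In $\mu<0$ we have $\dot\chi\ge\frac23\beta\chi$ and $\chi\le\Sigma$. The solution therefore reaches $\mu=0$ in finite time, necessarily with $S\ge\Sigma/3$. On that line $S$ increases toward $\Sigma$, while $\dot\mu>0$ wherever $\mu<0$ and $S>\Sigma/3$. The solution thus remains on $\mu=0$ and tends to $x_+$. This proves $(\ast)$.

Section E transfers $(\ast)$ to the exact flow and completes parts (c) and (d).

## 5 Quantum Fluctuations

Ref. [8] asks when the Bogoliubov corrections around the time crystal stay periodic and when they grow exponentially. For the cycles of Results 2 and 3, neither happens at long times. The reason is the known diffusion of neutral phases [5,17], which applies here because the cycles are hyperbolic.

In real quadratures, the symmetrized covariance obeys $\dot{\mathbf V}=\mathbf A\mathbf V+\mathbf V\mathbf A^{T}+\mathbf D$. Here $\mathbf A$ is the Jacobian of Eq. (1), and $\mathbf D$ is positive definite because of the local gain and loss. In a frame rotating at the mean condensate frequency, $\psi$, $\mathbf A$ and $\mathbf D$ are periodic.

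The vectors $i\psi$ and $\dot\psi$ are independent periodic solutions of the linearized equation. The other two multipliers lie inside the unit circle. The propagator $\mathbf U(t,t')$ is therefore a rank-two matrix, periodic in both times, plus an exponentially decaying term. Integrating $\mathbf U\mathbf D\mathbf U^T$ gives

$$\mathbf V(t)=t\,\mathbf V_1(t)+O(1), \tag{22}$$

where $\mathbf V_1$ is periodic, positive semidefinite and of rank two.

Rescaling $\eta_R$ and $\eta_I$ together changes the particle numbers but leaves $\mathbf A$ and $\mathbf D$ unchanged. Within Bogoliubov theory, the corrections thus remain small relative to the background for a time proportional to the particle number.

## 6 Conclusions and Outlook

At strong Kerr nonlinearity, the time-crystalline phase of the two condensates is $0<p<3J_I$, with the waveform (14). The conjecture of Ref. [8] is a theorem in this regime, and for $p\ge6J_I/5$ the long-time behavior of every trajectory is classified off the phase boundary.

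For general parameters, the value $\sqrt{5/4}$ is replaced by two sharp statements. All steady states can be unstable together exactly when $\alpha>\alpha_c\approx1.1375$. The smallest Kerr ratio that admits a time crystal is zero.

Several questions remain open. We have no explicit bound on how large $\alpha$ must be in Result 3. For $p<6J_I/5$, part (b) does not exclude additional attractors. For $J_R>0$, we have not decided whether time crystals exist when $1/\sqrt{15}\le\alpha\le\alpha_H$. Finally, our statements concern the mean-field and Bogoliubov equations, not the full master equation.

## Supplemental Material

### A. The threshold $\alpha_c$

The conditions $\beta<3\gamma$ and $a\Sigma>1+\gamma^2$ define a region that is nonempty only for $\alpha>\sqrt{5/4}$. In it, $\gamma$ lies between the roots $\gamma_-<\gamma_+$ of $5\gamma^2-4\alpha\gamma+1$.

Consider its corner $(\beta,\gamma)=(3\gamma_+,\gamma_+)$, and put $x=\gamma_+^2>1/5$. Then $\alpha=(5x+1)/(4\sqrt x)$, which increases with $x$. The roots of $\Pi$ are $b/a=5\sqrt x$ and the smaller root $q=8\sqrt x/(15x-1)$. Writing $B=7-\alpha^2-2b+2b/q^2$ for the bracket in Eq. (9), we find

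$$q^2-\gamma^2=\frac{3x(3-5x)(15x+7)}{(15x-1)^2},\qquad W=\frac{3x(9x+1)(75x-13)}{4(15x-1)^2},$$

$$128B=1125x^2+455x+351-3/x.$$

At the corner, $H$ is thus a positive multiple of the left side of Eq. (10) minus its right side. The left side decreases, and the right side is a product of positive increasing factors. The difference changes sign once, between $x=0.290$ and $x=0.291$. Hence $H<0$ at the corner exactly when $\alpha>\alpha_c$. In that case, nearby points of the region belong to $\mathcal U$.

Conversely, let $\sqrt{5/4}<\alpha\le\alpha_c<1.14$. Throughout the region,

$$0.36<\gamma<0.55,\qquad1.4<b<1.63,\qquad n<2.3,\qquad q^2<\frac{2b}{2b-n}<5.6.$$

Regard $H$ as a function of $q$ and $\gamma$. Both $W$ and $B$ are positive and decrease with $q$, so $\partial_qH>0$. At fixed $q$, the ratio $W/b^2$ increases with $\gamma$, and $\partial_b(b^2B)>2b(7-\alpha^2-3b)>0$. Hence $\partial_\gamma H<0$.

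From any point of the region, first raise $\beta$ to $3\gamma$. This lowers $q$, because $\partial_\beta\Pi<0$ and $\Pi'<0$. Then raise $\gamma$ to $\gamma_+$ along $\beta=3\gamma$. This also lowers $q$, because along that line $\gamma\,\partial_\gamma\Pi=(\alpha^2-1)q^2-2<0$ at the root. Thus $H$ decreases along the whole path and ends at a nonnegative value. The starting point is therefore not in $\mathcal U$.

### B. Center-manifold coefficients

Eliminating $Y$ from Eqs. (2) gives

$$\ddot Z+(3S-2\beta)\dot Z+\big[2\dot S+(S-\beta)(2S-\beta)-\alpha X+1\big]Z=0.$$

Let $s=S-(\beta-\gamma)$. The exchange symmetry lets us choose the center manifold as an even graph $s(Z,\dot Z)$, which yields the form (11).

At $\nu=\Delta=0$ we have $\beta=3\gamma$ and $\alpha=(\gamma^2-1)/(2\gamma)$. To the required order,

$$P=S+X=\frac{(\dot Z+\gamma Z)^2+Z^2}{4\gamma},\qquad\dot s=-2\gamma s+\gamma P-Z^2,$$

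$$\ddot Z+3s\dot Z+\big[2\dot s+(\alpha-\gamma)s-\alpha P\big]Z=0.$$

Substituting $s=s_0Z^2+s_1Z\dot Z+s_2\dot Z^2$ into the equation for $\dot s$ gives

$$s_0=\frac{\gamma^2-3}{8\gamma},\qquad s_1=\frac{\gamma^2+3}{8\gamma^2}.$$

The equation for $Z$ then gives

$$k_0=(\alpha-\gamma)s_0-\frac{\alpha(1+\gamma^2)}{4\gamma},\qquad k_1=7s_0+(\alpha-\gamma)s_1-\frac\alpha2,$$

which reduce to Eq. (12).

### C. Proof of the inequalities (18)

For $0<\mu<1$, the derivative formulas for $E$ and $K$ give

$$C'=\frac12+\frac{(C-\mu)^2}{2\mu(1-\mu)}=\frac{u+C}{2(u+\mu)}.$$

Since $C'\ge1/2$ and $C(1)=1$, we have $\mu<C\le(1+\mu)/2$, and hence $u\ge\mu$. It follows that

$$(C-\mu)u'=1-\tfrac32C+\tfrac12u\ge\tfrac12(1-C),$$

$$(C-\mu)\,uC'=\mu(1-C)C'\le\tfrac12C(1-C).$$

Therefore $u'>0$ and $Cu'\ge uC'$.

For $\mu<0$, let $r=\sqrt{c-\mu}$ and integrate over a full period of $\theta$. Then $C=\int cr^{-1}/\int r^{-1}$. Define $\bar C=\int cr/\int r$. The identity $\int\partial_\theta(r\sin\theta)\,d\theta=0$ gives $u=3\bar C-2$. Thus $3C+u-1=3(C+\bar C-1)$, which has the sign of

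$$\iint(c_1+c_2-1)\Big(\frac{r_1}{r_2}+\frac{r_2}{r_1}\Big)d\theta_1d\theta_2.$$

The second factor equals $2[1-(c_1-c_2)^2/(c_1+c_2-2\mu)^2]^{-1/2}$. Shifting both angles by $\pi$ reverses the first factor and preserves $|c_1-c_2|$. Of each pair of points related by this shift, the one with $c_1+c_2<1$ has the larger second factor. The integral is therefore negative. The case $\mu=0$ is immediate.

### D. Averaging and proof of Result 3(b)

We use the invariant-measure form of averaging [18]. Let $\epsilon\to0$, with initial values of $(\mu,S)$ in a compact subset of $S>0$. By Eqs. (3) and (15), $(\mu,S)$ stays in a compact set on bounded time intervals. By Eq. (16), it is uniformly Lipschitz there, so a subsequence converges locally uniformly.

Write $\xi=(\theta,z,S)$, so that $\epsilon\dot\xi=F_0(\xi)+O(\epsilon)$, where $F_0$ is the pendulum field. Along a further subsequence, the measures $dt\,\delta_{\xi(t)}$ converge to $dt\,m_t$. Each $m_t$ is supported on the level set given by the limit of $(\mu,S)(t)$. For a test function $h(t,\xi)$, the identity $\epsilon\int\frac{d}{dt}h\,dt=0$ gives $\iint F_0\cdot\nabla h\,dm_t\,dt=0$. Thus $m_t$ is invariant under the pendulum flow for almost every $t$.

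Every invariant probability measure on a level set gives $c$ the mean $C(\mu)$. This includes the separatrix, where the only such measure sits at the saddle. Since Eqs. (16) are affine in $c$, the limit solves Eqs. (17).

To prove part (b), we may enlarge the compact set so that it has positive volume, and draw the initial data uniformly from it. We only need a qualitative statement about separatrix crossing; quantitative theory is given in Ref. [19].

Up to a constant and the global phase, $d\theta\,dz\,dS$ is the volume element of $(\psi_1,\psi_2)$. The divergence of the flow is $2\beta-4S$, which is bounded uniformly in $\alpha$. The probability density therefore stays uniformly bounded at each fixed time. Consequently, the probability that $|\mu(t)|<\eta$ tends to zero as $\eta,\epsilon\to0$.

The laws of the paths $(\mu,S)$ are tight, and any limit law is carried by solutions of Eqs. (17) with $\mu<1$. By the preceding estimate and Fubini's theorem, almost every such solution spends zero time on $\mu=0$. Along it, $\zeta$ is continuous, equals 1 when $\mu=0$, and has a locally bounded derivative elsewhere. It is thus locally Lipschitz, and Eqs. (19) hold at all times.

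By Eq. (20), almost every limit path converges to $x_*$. It therefore enters the fixed open neighborhood contained in the basin of $\Gamma$. Entering an open set is an open condition on paths, so its probability tends to one as $\epsilon\to0$.

### E. Proof of Results 3(c) and 3(d)

Here $\beta>\gamma$. By Eq. (3), every nonzero trajectory has $\liminf S\ge(\beta-\gamma)/2$ and $\limsup S\le\Sigma$. We first treat three regions in which averaging does not decide the outcome. All implied constants below are independent of $\alpha$. We use $Z^2=2\epsilon^2T$ and $|YZ|\le\epsilon\sqrt{2PQT}$.

**(i) Small $\mathcal E$.** *There is $\delta>0$ such that, for large $\alpha$, a trajectory that eventually stays in $\mathcal E\le\delta$ converges to a fixed point.*

In this region $\dot S=S(\beta-\gamma-S)+O(\mathcal E)$, so eventually $S=\beta-\gamma+O(\delta)$. Put $L=\mathcal E-YZ/2=[1+O(\epsilon)]\mathcal E$. Equations (15) give

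$$\dot L=\big[3\gamma-\beta+O(\delta+\epsilon)\big]L.$$

For $\beta<3\gamma$, boundedness forces $\mathcal E\equiv0$. For $\beta>3\gamma$, we get $\mathcal E\to0$. In both cases a nonzero trajectory tends to $F_-$. For $\beta>3\gamma$, the same estimates show that $F_-$ attracts a neighborhood of $x_*$ that does not depend on $\alpha$.

**(ii) Near $x_+$.** *There is $\eta>0$ such that, for large $\alpha$, a trajectory that eventually stays in $\mathcal N=\{|\mu|\le\eta,\ |S-\Sigma|\le\eta\}$ converges to $F_+$.*

Since $Q\le2S$ and $Q-T=O(\eta)$,

$$PQ+(P-Q)T=2S(Q+T)-3QT-Q(Q-T)\ge2SQ-4ST-O(\eta)Q.$$

Let $L=Q-T+(\gamma+\beta/4)YZ/\Sigma$. Equations (15) give

$$\dot L\ge\tfrac12\beta Q+\beta T-O(\eta+\epsilon)(Q+T).$$

Thus $Q+T$ is integrable in time. Being uniformly continuous, it tends to zero, and then $S\to\Sigma$.

**(iii) Large $\mathcal E$.** *There is $M$ such that, for large $\alpha$, a trajectory that eventually stays in $\mathcal E\ge M$ converges to a fixed point.*

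For large $M$ we have $\alpha Z^2\ge M$, so $y=Y/Z=O(\sqrt{\alpha/M})$. The equation $\dot y=\alpha X-1+Sy-y^2$ then gives $X=\dot y/\alpha+O(M^{-1}+\epsilon)$. The pair $(S-\gamma y/\alpha,\ 2\mathcal E/\alpha)$ is $O(\epsilon)$-close to $(S,W)=(S,Z^2)$. Up to errors $O(M^{-1}+\epsilon)$, it obeys

$$\dot S=(\beta-S)S-W,\qquad\dot W=2(\beta-2S)W.$$

These are two uncoupled logistic equations for $S\pm|Z|$. On $0\le W\le S^2$, $S>0$, the boundary $W=S^2$ flows to the saddle $(\beta/2,\beta^2/4)$, and everything else flows to the sink $(\beta,0)$. These two points form the chain-recurrent set [20]. For large $M$ and $\alpha$, the trajectory therefore eventually stays in a prescribed small neighborhood of one of them. Near the sink, Eq. (15) gives $\dot{\mathcal E}\le O(1)-\beta T\le-1$, which cannot persist. Hence $S$ and $|Z|$ stay close to $\beta/2$.

We now work on the $\omega$-limit set, whose orbits are bounded in both time directions. The variable $w=X+iY$ obeys

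$$\dot w=\Lambda w+\gamma S-iZ,\qquad\Lambda=\beta-S+i\alpha Z,\qquad\mathrm{Re}\,\Lambda\ge\beta/4.$$

The shifted variable $\tilde w=w+(\gamma S-iZ)/(i\alpha Z)$ satisfies $\dot{\tilde w}=\Lambda\tilde w+O(1/\alpha)$. Boundedness then gives $w=O(1/\alpha)$.

Differentiating the equations for $w$ and $Z$, and using $S\dot S=Z\dot Z+\mathrm{Re}(w^*\dot w)$, we obtain

$$\ddot w=\Lambda\dot w+O\big(|\dot Z|+|\dot w|/\alpha\big),\qquad\ddot Z=-\rho\dot Z+\mathrm{Im}\,\dot w+O(|\dot w|/\alpha),$$

where $\rho=2S-\beta+2Z^2/S\ge\beta/2$. The combination $\sigma=\dot Z+\mathrm{Re}\,\dot w/(\alpha Z)$ removes the term $\mathrm{Im}\,\dot w$:

$$\dot\sigma=-\rho\sigma+O\big((|\dot w|+|\dot Z|)/\alpha\big).$$

For bounded solutions, the equation for $\ddot w$ gives $\sup|\dot w|=O(\sup|\dot Z|)$. The equation for $\dot\sigma$ gives $\sup|\dot Z|=O(\sup|\dot w|/\alpha)$. Both suprema must vanish for large $\alpha$. The limit set thus consists of fixed points. It is connected and there are finitely many fixed points, so it is a single point.

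**Completion of the proof.** Suppose that, along a sequence $\alpha_j\to\infty$, there are trajectories converging neither to a fixed point nor to $\Gamma$. They never enter the fixed attracting neighborhood of $x_*$. By (i) and (iii), they visit $\delta\le\mathcal E\le M$ at arbitrarily late times.

Start each trajectory at such a time, late enough that $(\beta-\gamma)/3\le S\le\Sigma+1/j$ from then on. By Section D, a subsequence converges to a solution covered by $(\ast)$. This solution cannot tend to $x_*$, so it tends to $x_+$. There are thus times $t_j$ at which the trajectories approach $x_+$. By (ii), each has a first later time $t_j'$ at which it reaches $\partial\mathcal N$.

Shift $t_j'$ to zero and pass to a limit again. The limiting solution lies in $\mathcal N$ for $t\le0$ and on $\partial\mathcal N$ at $t=0$. It either starts at $x_+$ at a finite negative time or is defined for all negative times.

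For small $\eta$, $\dot\zeta$ has a positive lower bound in $\mathcal N$ off the line $\mu=0$. A solution confined to $\mathcal N$ for all negative times must therefore lie on $\mu=0$ in the distant past. There, $\dot S=S(\Sigma-S)$ forces $S=\Sigma$. In both cases the solution comes from $x_+$, and it can reach $\partial\mathcal N$ only by entering $\mu>0$. By $(\ast)$, it then tends to $x_*$, which is a contradiction.

Every trajectory therefore converges to $\Gamma$ or to a fixed point, and only the latter is possible for $\beta>3\gamma$. The unstable fixed points attract a set of measure zero, which proves parts (c) and (d).
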